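\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbf S^{n-1}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{\bf Sharp jump and variational inequalities for the Calder\'on commutators with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{125mm}\small
{\bf ABSTRACT\ } Chen, Ding, Hong and Xiao proved a jump inequality on $L^p$, $1<p<\infty$, for the first Calder\'on commutator with kernel in $L(\log^+L)^2$. They left open whether the supremum over the jump size can be taken inside the norm. We show that it can, for commutators of every order, when one parity component of the kernel lies in $H^1(\Sp)$ and the other is merely integrable. For kernels in $L\log^+L$ we also prove the weak type $(1,1)$ estimate. Both results hold for the strongest possible rearrangement invariant variation norm, and $L\log^+L$ is the largest possible Orlicz class.
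\end{minipage}\end{center}

\section{Introduction}

L\'epingle \cite{Lep} proved that the $q$-variation of a martingale obeys $L^p$ estimates when $q>2$. These fail for $q=2$, where the usual substitute is the jump inequality going back to Pisier and Xu \cite{PX}. For Brownian motion more is known: Taylor \cite{Tay} found the exact variation function $u^2/\log\log(1/u)$.

Bourgain \cite{Bou} brought such estimates into ergodic theory, and they were developed for singular integrals in \cite{CJRW,JSW}. Ding, Hong and Liu \cite{DHL} treated homogeneous convolution kernels in $L\log^+L$ and $H^1$. For $L\log^+L$ kernels, weak type $(1,1)$ is due to Seeger \cite{See} for the operator, to Lai \cite{Lai} for its maximal truncation, and to Bhojak and Shrivastava \cite{BS} for its jumps. Some smooth non-convolution kernels are covered by \cite{MT,CH}.

This paper concerns the commutators that arose in Calder\'on's calculus of differential operators with Lipschitz coefficients \cite{Cal}. Let $m\ge1$, let $b$ be a real Lipschitz function on $\R^n$, and let $\Omega$ be homogeneous of degree zero and integrable on $\Sp$. Put $\mathscr C=\{\mathcal C_\ve\}_{\ve>0}$, where
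\begin{equation}\label{def}
\mathcal C_\ve f(x)=\int_{|x-y|>\ve}\frac{\Omega(x-y)}{|x-y|^{n+m}}\,(b(x)-b(y))^mf(y)\,dy.
\end{equation}
The natural cancellation condition is
\begin{equation}\label{can}
\int_{\Sp}\Omega(\theta)\theta^\alpha\,d\theta=0\qquad\text{for }|\alpha|=m.
\end{equation}
For $m=1$ the principal value operator is bounded on $L^p$ if $\Omega\in L\log^+L$ \cite{Cal}, or more generally if $\Omega\in H^1$ \cite{PWY}. For $\Omega\in L\log^+L$ it is of weak type $(1,1)$ by Ding and Lai \cite{DL}, and Lai and Xu \cite{LX} recently proved the same for its maximal truncation.

We need some notation. Let $a_1^*\ge a_2^*\ge\cdots$ be the decreasing rearrangement of the moduli of a finite sequence $\mathfrak a$, continued by zeros. A quasi-norm $\|\cdot\|_X$ on finite sequences is \emph{rearrangement invariant} if it is a nondecreasing function of $(a_i^*)$. For a family $\mathcal F=\{F_t\}$ let
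$$V_X(\mathcal F)=\sup_{t_0<\dots<t_N}\|(F_{t_i}-F_{t_{i-1}})_{i=1}^N\|_X .$$
We write $V_q$ for $X=\ell^q$ and $V_{2,q}$ for the Lorentz space $X=\ell^{2,q}$. The jump function $N_\lambda(\mathcal F)$ is the supremum of those $N$ for which all $N$ increments can exceed $\lambda$ in modulus. Thus $\sup_\lambda\lambda\sqrt{N_\lambda}\le V_{2,\infty}$.

Chen, Ding, Hong and Xiao \cite[Theorem 1.1]{CDHX} proved that
\begin{equation}\label{old}
\sup_{\lambda>0}\|\lambda\sqrt{N_\lambda(\mathscr Cf)}\|_{p}\le C\|\nabla b\|_\infty\|f\|_p,\qquad 1<p<\infty,
\end{equation}
when $m=1$ and $\Omega\in L(\log^+L)^2$ satisfies \eqref{can} and has mean zero. They left open whether the supremum can be moved inside the norm. We estimate a still larger quantity. Set $\Psi(u)=u^2/\log(e+1/u)$,
\begin{equation}\label{Lam}
\|\mathfrak a\|_\Lambda=\inf\Big\{\lambda>0:\ \sum_{k\ge0}\Psi\Big(\frac1{\lambda2^{k/2}}\sum_{i\le2^k}a_i^*\Big)\le1\Big\},
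\qquad V=V_\Lambda,
\end{equation}
and $\Omega^\pm(\theta)=\frac12(\Omega(\theta)\pm(-1)^m\Omega(-\theta))$. For $m=1$, $\Omega^+$ is the odd part of $\Omega$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$, $m\ge1$, and let $\Omega\in L^1(\Sp)$ satisfy \eqref{can}.

{\rm(i)} If $\Omega^+\in H^1(\Sp)$, then for $1<p<\infty$,
$$\|V(\mathscr Cf)\|_p\le C_{p,n,m}\big(\|\Omega^+\|_{H^1}+\|\Omega^-\|_{1}\big)\|\nabla b\|_\infty^m\|f\|_p .$$

{\rm(ii)} If $\Omega\in L\log^+L(\Sp)$, then {\rm(i)} applies, and also
$$\|V(\mathscr Cf)\|_{L^{1,\infty}}\le C_{n,m}\|\Omega\|_{L\log^+L}\|\nabla b\|_\infty^m\|f\|_1 .$$
\end{theorem}

By polarization, the $m$-th power in \eqref{def} may be replaced by a product involving $m$ different Lipschitz functions. The theorem answers the question of \cite{CDHX}:

\begin{corollary}\label{cor}
Both parts of Theorem \ref{main} remain true with $V(\mathscr Cf)$ replaced by
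$$\sup_{\lambda>0}\lambda\sqrt{N_\lambda(\mathscr Cf)} .$$
They also hold for $\sup_\ve|\mathcal C_\ve f|$, for $V_q$ and $V_{2,q}$ with $2<q\le\infty$ (with constants depending on $q$), and for the Orlicz variation given by Taylor's function $u^2/\log\log(e^e+1/u)$.
\end{corollary}

Neither the space $\Lambda$ nor the Orlicz class $L\log^+L$ can be improved.

\begin{theorem}\label{sharp}
Let $n\ge2$, $m\ge1$, $1\le p<\infty$, and let $b$ be any nonconstant real Lipschitz function.

{\rm(i)} Let $0\ne\Omega\in L^1(\Sp)$ satisfy \eqref{can} and let $X$ be rearrangement invariant. If $f\mapsto V_X(\mathscr Cf)$ is of weak type $(p,p)$, then $\|\cdot\|_X\le C\|\cdot\|_\Lambda$.

{\rm(ii)} Let $\Phi$ be a Young function with $\liminf_{t\to\infty}\Phi(t)/(t\log t)=0$. There is an $\Omega$ with \eqref{can} and $\int\Phi(|\Omega|)<\infty$ for which $\sup_\lambda\|\lambda\sqrt{N_\lambda(\mathscr Cf)}\|_{L^{p,\infty}}\le C\|f\|_p$ fails for every $C$.
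\end{theorem}

We do not characterize all admissible kernels, and at $p=1$ we do not examine whether the condition on $\Omega^-$ alone can be relaxed.

The proof of Theorem \ref{main} uses two auxiliary results. Let $\mathcal D_j$ be the family of dyadic cubes of side $2^j$, let $\E_j$ be the corresponding conditional expectation, and put $\D_j=\E_{j-1}-\E_j$.

\begin{theorem}\label{mart}
If $d_j=\D_jd_j$, with finitely many $d_j$ nonzero, then for $1\le p<\infty$,
$$\Big\|V\Big(\Big\{\sum_{j\ge k}d_j\Big\}_k\Big)\Big\|_p\le C_{p,n}\Big\|\Big(\sum_j|d_j|^2\Big)^{1/2}\Big\|_p .$$
\end{theorem}

Its proof combines standard stopping times with a subgaussian estimate, in the spirit of \cite{Tay} and of Ciesielski's Besov--Orlicz regularity of Brownian paths \cite{Cie}.

Call a norm $\rho$ on $\R^n$ \emph{admissible} if $|h|/2\le\rho(h)\le|h|$. Let $\mathscr C^\rho$ be the family \eqref{def} with the truncation $\rho(x-y)>\ve$. Here we allow $n=1$, with counting measure on $\mathbf S^0$.

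\begin{theorem}\label{weak}
Let $n\ge1$ and let $\rho$ be admissible. Suppose that $\|\nabla b\|_\infty\le1$, $\int|\Omega|\log(e+|\Omega|)\le1$, and $\|V(\mathscr C^\rho f)\|_4\le\|f\|_4$ for all $f$. Then $\|V(\mathscr C^\rho f)\|_{L^{1,\infty}}\le C_{n,m}\|f\|_1$.
\end{theorem}

This rests on Seeger's microlocal decomposition \cite{See}, which was adapted to non-convolution kernels in \cite{DL}. As in \cite{Lai,BS,LX} we localize to nested cubes, and as in \cite{BS} we subdivide dyadic annuli. In place of the Rademacher--Menshov theorem used in those papers, we group the cubes by accumulated density. The use of paraproducts and Carleson measures for the $L^p$ problem goes back to \cite{CDHX}.

Section 2 contains some key lemmas. Theorems \ref{mart} and \ref{weak} are proved in Sections 3 and 4. After further lemmas in Section 5, we prove Theorem \ref{main} for bounded kernels in Section 6 and in general in Section 7. Section 8 proves Corollary \ref{cor} and Theorem \ref{sharp}.

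Constants in $\lesssim$ and $\simeq$ depend only on $n$, $m$ and the exponents involved. We write $M$ for the Hardy--Littlewood maximal operator, $h'=h/|h|$ and $\Delta_zg=g(\cdot+z)-g$. We freely use the dyadic square function and Carleson embedding theorems, and the Fefferman--Stein vector-valued and sharp function inequalities.

\section{Some key lemmas}

With $L=\log(e+1/u)$ we have $\Psi'(u)=2u/L+u/((1+eu)L^2)$, so $\Psi$ is convex. Let $\ell^\Psi$ be its Orlicz sequence space. Note that
\begin{equation}\label{inv}
\Psi\big(\sqrt{\mu\log(e/\mu)}\big)\simeq\mu,\qquad0<\mu\le1 .
\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} $\|\cdot\|_\Lambda$ is a norm, and $\|\mathfrak a\|_\Lambda\simeq\|(2^{k/2}a^*_{2^k})_{k\ge0}\|_{\ell^\Psi}\lesssim\|\mathfrak a\|_{\ell^2}$. Hence $V$ is a seminorm and $V\lesssim V_2\le V_1$.

{\rm(ii)} If $t_0<\dots<t_N$, then
$$V(\{F_t\}_{t_0\le t\le t_N})\lesssim V(\{F_{t_i}\}_i)+\Big(\sum_iV_2(\{F_t\}_{t_{i-1}\le t\le t_i})^2\Big)^{1/2}.$$
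The same holds with $V_2$ in place of $V$.
\end{lemma}

\begin{proof}
Each $\sum_{i\le2^k}a_i^*$ is a norm of $\mathfrak a$, and hence so is \eqref{Lam}. With $x_k=2^{k/2}a^*_{2^k}$,
$$x_k\le2^{-k/2}\sum_{i\le2^k}a_i^*\le\sum_{l\le k}2^{(l-k)/2}x_l ,$$
which gives the equivalence. Also $\Psi(u)\le u^2$ and $\sum x_k^2\le2\|\mathfrak a\|_{\ell^2}^2$.

For (ii), cut each interval of a partition at the first and last points $t_i$ it contains, if there are any. The middle pieces give non-overlapping increments of $\{F_{t_i}\}$. Every other piece lies in a single $[t_{i-1},t_i]$. Now use (i).
\end{proof}

\begin{lemma}\label{bdd}
Let $d_1,\dots,d_L$ be real martingale differences on a probability space. Suppose $|d_i|\le w_i$, where $w_i$ is predictable and $\sum w_i^2\le1$. Then $\|V(\{\sum_{i\le k}d_i\}_{k\ge0})\|_q\le C_q$ for every $q<\infty$.
\end{lemma}

\begin{proof}
Let $t_i=w_1^2+\dots+w_i^2$. Define $Y$ on $[0,1]$ by $Y(t_i)=d_1+\dots+d_i$, linearly between these points, and constant after $t_L$. Write $Y(J)$ for its increment over an interval $J$.

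For a nonrandom real step function $g$ we have $\int g\,dY=\sum g_id_i$, where the mean $g_i$ of $g$ over $[t_{i-1},t_i]$ is predictable and $\sum g_i^2w_i^2\le\|g\|_2^2$. By Hoeffding's lemma, the conditional expectation of $\exp(g_id_i-g_i^2w_i^2/2)$ given the past is at most $1$. So $\exp\int g\,dY$ has mean at most $e^{\|g\|_2^2/2}$, and consequently
$$\mathbb P\Big(\int g\,dY>u\|g\|_2\Big)\le e^{-u^2/2}.$$

Let $Z$ be the least number such that
\begin{equation}\label{Z}
\sum_{i=1}^N|Y(I_i)|\le ZN\sqrt{2^{-l}\log(e2^l/N)}
\end{equation}
for all $l\ge0$, all $N$ and all distinct dyadic intervals $I_1,\dots,I_N\subset[0,1]$ of length $2^{-l}$. Put $H=N\log(e2^l/N)$, so that $H\ge\max(N,l\log2)$. There are at most $2^N\binom{2^l}N\le e^{2H}$ functions $g=\sum\pm\chi_{I_i}$. Hence for $u\ge4$,
$$\mathbb P(Z>u)\le\sum_{l,N}e^{-(u^2/2-2)H}\lesssim e^{-u^2/4}.$$

It remains to show $V(Y)\lesssim Z$. Let $J_1,\dots,J_N$ be non-overlapping intervals of total length $\mu$, and choose $l_0$ with $2^{-l_0}\le\mu/N<2^{1-l_0}$. Split each $J_i$, up to a null set, into its maximal dyadic subintervals of length at most $2^{-l_0}$. Each length occurs at most $2N$ times in total. Summing \eqref{Z} over $l\ge l_0$ gives
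$$\sum_{i=1}^N|Y(J_i)|\lesssim Z\sqrt{N\mu\log(e/\mu)}.$$
Now let $\mathfrak a$ be the sequence of increments along a partition. Let $\mu_k$ be the total length of the intervals carrying the terms $a_i^*$ with $2^{k-1}<i\le2^k$. Then $2^{k/2}a^*_{2^k}\lesssim Z\sqrt{\mu_k\log(e/\mu_k)}$ and $\sum\mu_k\le1$. By \eqref{inv} and Lemma \ref{basic}, $\|\mathfrak a\|_\Lambda\lesssim Z$.
\end{proof}

We now fix notation for Sections 4--6. Let $\rho$ be admissible and $\|\nabla b\|_\infty\lesssim1$. Put
\begin{gather*}
A(x,y)=\Big(\frac{b(x)-b(y)}{|x-y|}\Big)^m,\qquad
\sigma_j(h)=\frac{\Omega(h)}{|h|^n}\chi_{\{2^j<\rho(h)\le2^{j+1}\}},\\
T_j^\ve f(x)=\int_{\rho(h)>\ve}\sigma_j(h)A(x,x-h)f(x-h)\,dh,\qquad T_j=T_j^{2^j}.
\end{gather*}
If $\sigma_j(h)\ne0$, then $2^j<|h|\le2^{j+2}$, and $x\mapsto A(x,x-h)$ is bounded with Lipschitz constant $O(2^{-j})$.

For $f\in L^p$, $1\le p<\infty$, and a unit ball $B$, the function $r\mapsto\int_B|f(x-r\theta)|\,dx$ has $L^p(dr)$ norm $O(\|f\|_p)$. So for almost every $x$ the integral \eqref{def} converges absolutely and is continuous in $\ve$. By monotone convergence it suffices to estimate the variation of $\{\sum_jT_j^\ve f\}_\ve$ with $j$ restricted to a finite interval of integers, uniformly in that interval. This restriction is understood from now on.

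Let $W_jf=V_2(\{T_j^\ve f\}_\ve)$, so that $W_jf\lesssim|\sigma_j|*|f|$. Lemma \ref{basic} gives the familiar splitting into long and short variation (cf.\ \cite{JSW}):
\begin{equation}\label{ls}
V\Big(\Big\{\sum_jT_j^\ve f_j\Big\}_\ve\Big)\lesssim V\Big(\Big\{\sum_{j\ge k}T_jf_j\Big\}_k\Big)+\Big(\sum_j(W_jf_j)^2\Big)^{1/2}.
\end{equation}
Divide $(1,2]$ into $N$ equal intervals $I_1,\dots,I_N$. Let $\sigma_{j,i}$ and $T_{j,i}$ be the parts of $\sigma_j$ and $T_j$ where $2^{-j}\rho(h)\in I_i$. The same lemma gives
\begin{equation}\label{sub}
W_jf\lesssim\sum_{i=1}^N|T_{j,i}f|+\Big(\sum_{i=1}^N(|\sigma_{j,i}|*|f|)^2\Big)^{1/2}.
\end{equation}

\section{Proof of Theorem \ref{mart}}

We may assume the $d_j$ are real. Let $w_j(x)$ be the maximum of $|d_j|$ on the cube of $\mathcal D_j$ containing $x$. Put $s_k=(\sum_{j\ge k}w_j^2)^{1/2}$ and $s=\sup_ks_k$. Since $w_j^{1/2}\lesssim M(|d_j|^{1/2})$, the boundedness of $M$ on $L^{2p}(\ell^4)$ gives $\|s\|_p\lesssim\|(\sum|d_j|^2)^{1/2}\|_p$.

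The functions $d_j\chi_{\{2^{l-1}<s_j\le2^l\}}$ are again martingale differences. Let $v_l$ be the variation $V$ of their partial sums and $v$ that of the original martingale, so $v\le\sum_lv_l$. The function $v_l$ vanishes outside $U_l=\{s>2^{l-1}\}$. This set is the disjoint union, over all $k$, of the cubes of $\mathcal D_k$ on which $s_k>2^{l-1}\ge s_{k+1}$. Lemma \ref{bdd}, applied on each of these cubes, gives $\|v_l\|_{2p}\lesssim2^l|U_l|^{1/(2p)}$. By Chebyshev's inequality,
$$2^{ip}|\{v>2^i\}|\lesssim2^{ip}|U_{i+1}|+\Big(\sum_{l\le i}2^{(l-i)/2}(2^{lp}|U_l|)^{1/(2p)}\Big)^{2p}.$$
Summing in $i$ with Young's inequality, we get $\|v\|_p^p\lesssim\sum_l2^{lp}|U_l|\lesssim\|s\|_p^p$.\qed

\section{Proof of Theorem \ref{weak}}

By homogeneity it suffices to prove $|\{V(\mathscr C^\rho f)>C\}|\lesssim\|f\|_1$ for some $C=C_{n,m}$. Take the Calder\'on--Zygmund decomposition $f=g+\sum_Qf_Q$ at height $1$. The dyadic cubes $Q$ are disjoint, $f_Q$ is supported in $Q$, and
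$$\int f_Q=0,\qquad\|f_Q\|_1\lesssim|Q|,\qquad\mathfrak m:=\sum|Q|\le\|f\|_1,\qquad\|g\|_4^4\lesssim\|f\|_1 .$$
The $L^4$ hypothesis handles $g$.

Fix $s_0=3(4n+7)$. For an integer $s\ge s_0$ put $\delta=2^{-s/(4n+7)}$, and define $j_Q$ by $Q\in\mathcal D_{j_Q-s}$. Only finitely many $Q$ have $j_Q$ in our range of scales. In the next two lemmas $s$ is fixed and $\|\Omega\|_\infty\le1$.

\begin{lemma}\label{micro}
Let $I\subset(1,2]$ be an interval and, with $j=j_Q$, let
$$u_Q(x)=\int_{2^{-j}\rho(h)\in I}\sigma_j(h)A(x,x-h)f_Q(x-h)\,dh.$$
For any pairwise disjoint families $\mathcal F_1,\mathcal F_2,\dots$ of the cubes $Q$,
$$\Big|\Big\{\Big(\sum_i\Big|\sum_{Q\in\mathcal F_i}u_Q\Big|^2\Big)^{1/2}>\delta^{1/4}\Big\}\Big|\lesssim\delta^{1/2}\mathfrak m .$$
\end{lemma}

\begin{proof}
By Chebyshev's inequality it is enough to find $u_Q'$ such that, for every family $\mathcal F$,
\begin{equation}\label{12}
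\Big\|\sum_{Q\in\mathcal F}u_Q'\Big\|_2^2\lesssim\delta\sum_{Q\in\mathcal F}|Q|,\qquad\|u_Q-u_Q'\|_1\lesssim\delta|Q| .
\end{equation}
We follow Seeger \cite{See}. Let $y_Q$ be the centre of $Q$. For $y\in Q$ we have $A(y+h,y)=A(y_Q+h,y_Q)+O(2^{-s})$. So, up to an $L^1$ error $O(2^{-s}|Q|)$, $u_Q(x)$ equals
\begin{equation}\label{polar}
\int_{\Sp}\Omega(\theta)\int k_{Q,\theta}(t)f_Q(x-2^jt\theta)\,dt\,d\theta,
\end{equation}
where $k_{Q,\theta}(t)=t^{-1}\chi_I(t\rho(\theta))A(y_Q+2^jt\theta,y_Q)$. This function is supported in $[1,4]$ and has total variation $O(1)$. Mollifying it at scale $\delta$ costs $O(\delta|Q|)$ in $L^1$. We may therefore assume that it is supported in $[1/2,5]$ and that $|k_{Q,\theta}^{(i)}|\le C_i\delta^{-i}$ for $i\ge0$.

Take a maximal $\delta$-separated set $\{e_\nu\}\subset\Sp$, which has $O(\delta^{1-n})$ points, and partition the sphere into sets $\Sigma_\nu$ within distance $\delta$ of $e_\nu$. Write the part of \eqref{polar} with $\theta\in\Sigma_\nu$ as $K_{Q,\nu}*f_Q$. Then $|K_{Q,\nu}|\lesssim2^{-jn}\chi_{\tau_{j,\nu}}$, where $\tau_{j,\nu}$ is the tube centred at $0$ with axis $e_\nu$, length $C2^j$ and width $C\delta2^j$. Let $P_\nu$ have symbol $\eta(\xi'\cdot e_\nu/\delta)$, where $\eta$ is smooth and $\chi_{[-2,2]}\le\eta\le\chi_{[-4,4]}$. Define
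$$u_Q'=\sum_\nu P_\nu(K_{Q,\nu}*f_Q).$$

Suppose $j_{Q'}\le j=j_Q$. Then $|K_{Q,\nu}(-\,\cdot)|*|K_{Q',\nu}|\lesssim2^{-jn}\delta^{n-1}\chi_{2\tau_{j,\nu}}$. Such cubes $Q'$ are disjoint and have side at most $\delta2^j$, so those meeting a given translate of $2\tau_{j,\nu}$ have total measure $O(2^{jn}\delta^{n-1})$. Expanding the square gives
$$\Big\|\sum_{Q\in\mathcal F}K_{Q,\nu}*f_Q\Big\|_2^2\lesssim\delta^{2n-2}\sum_{Q\in\mathcal F}|Q| .$$
At each $\xi\ne0$ only $O(\delta^{2-n})$ of the symbols are nonzero (none if $n=1$). Since $\delta^{2-n}\delta^{1-n}\delta^{2n-2}=\delta$, Plancherel's theorem and the Cauchy--Schwarz inequality give the first part of \eqref{12}.

For the second part rescale to $j=0$, and put $L=K_{Q,\nu}-P_\nu K_{Q,\nu}$. Then
$$\widehat L(\xi)=(1-\eta(\xi'\cdot e_\nu/\delta))\int_{\Sigma_\nu}\Omega(\theta)\widehat{k_{Q,\theta}}(\xi\cdot\theta)\,d\theta .$$
On the support of the first factor, $|\xi\cdot\theta|\ge\delta|\xi|$. There $\widehat{k_{Q,\theta}}$ and its derivatives are $O((1+\delta^2|\xi|)^{-n-3})$. Hence
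$$|\partial^\beta\widehat L(\xi)|\lesssim\delta^{-3n-7}|\xi|^{-|\beta|}(1+|\xi|)^{-2},\qquad|\beta|\le n+1 .$$
The smooth dyadic piece of $\nabla L$ at frequency $2^i$ therefore has $L^1$ norm $O(\delta^{-3n-7}2^{-|i|})$, and so $\|\nabla L\|_1\lesssim\delta^{-3n-7}$. Since $f_Q$ has mean zero, $\|L*f_Q\|_1\lesssim2^{-s}\delta^{-3n-7}|Q|$. The sum over $\nu$ is $O(2^{-s}\delta^{-4n-6}|Q|)=O(\delta|Q|)$.
\end{proof}

\begin{lemma}\label{bad}
We have $V(\{\sum_QT_{j_Q}^\ve f_Q\}_\ve)\lesssim\delta^{1/20}$ outside a set of measure $O(\delta^{1/10}\mathfrak m)$.
\end{lemma}

\begin{proof}
Consider the $3^n$ dyadic grids formed by the cubes $2^k([0,1)^n+l+(-1)^kt)$, where $t\in\{0,\frac13,\frac23\}^n$ is fixed, $k\in\mathbb Z$ and $l\in\mathbb Z^n$. A set of diameter less than $2^k/3$ lies in a cube of side $2^k$ from one of them. So for an integer $c=c(n)$, the function $|\sigma_{j_Q}|*|f_Q|$ is supported in such a cube $\widehat Q$ of side $2^{j_Q+c}$. Splitting the sum into $3^n$ parts, we may assume that all $\widehat Q$ belong to one grid. Put
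$$B_j=\sum_{j_Q=j}f_Q,\qquad D_j=\sum_{j_Q=j}\frac{|Q|}{|\widehat Q|}\chi_{\widehat Q},\qquad D=\sum_jD_j,\qquad N=\lceil\delta^{-1/5}\rceil .$$
Then $|\sigma_j|*|B_j|\lesssim D_j$ and $\|D\|_1\le\mathfrak m$. We discard the set $\{D>N^{1/2}\}$, of measure at most $\delta^{1/10}\mathfrak m$, and use \eqref{ls} with $f_j=B_j$.

\emph{Short variation.} Since $N\le2^s$, the cubes of $\mathcal D_{j-s}$ meeting a translate of the shell $\{2^{-j}\rho\in I_i\}$ have total measure $O(2^{jn}/N)$. Thus $|\sigma_{j,i}|*|B_j|\lesssim1/N$, and \eqref{sub} gives
$$\Big(\sum_j(W_jB_j)^2\Big)^{1/2}\lesssim\sum_{i=1}^N\Big(\sum_j|T_{j,i}B_j|^2\Big)^{1/2}+(D/N)^{1/2}.$$
Apply Lemma \ref{micro} to each $I_i$, grouping the cubes by size. The right side is then $O(N\delta^{1/4}+N^{-1/4})=O(\delta^{1/20})$ outside a set of measure $O(N\delta^{1/2}\mathfrak m)$.

\emph{Long variation.} Take $I=(1,2]$. The function $\sum_{j\ge j_Q}D_j$ is constant on $\widehat Q$. Put $Q$ in $\mathcal F_i$ if this constant lies in $(\frac{i-1}N,\frac iN]$, and set $U_i=\sum_{Q\in\mathcal F_i}u_Q$.

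Fix $x$ with $D(x)\le N^{1/2}$. The scales $k$ with $\sum_{j\ge k}D_j(x)\in(\frac{i-1}N,\frac iN]$ form an interval of integers $\mathcal J_i$, and $\sum_{j\in\mathcal J_i}T_jB_j(x)=U_i(x)$. These intervals contain every $j$ with $T_jB_j(x)\ne0$, and at most $N^2$ of them are nonempty. If the largest element of $\mathcal J_i$ is removed, the sum of $D_j(x)$ over the remaining ones is at most $1/N$. So Lemma \ref{basic}(ii) gives, at $x$,
$$V_2\Big(\Big\{\sum_{j\ge k}T_jB_j\Big\}_k\Big)\lesssim N\Big(\sum_i|U_i|^2\Big)^{1/2}+\Big(\sum_j|T_jB_j|^2\Big)^{1/2}+(D/N)^{1/2}.$$
By Lemma \ref{micro}, this is $O(\delta^{1/20})$ outside a set of measure $O(\delta^{1/2}\mathfrak m)$.
\end{proof}

We return to general $\Omega$. Outside a union of fixed dilates of the cubes $Q$, which has measure $O(\mathfrak m)$, the bad part contributes $\sum_{s\ge s_0}\sum_QT^\ve_{j_Q}f_Q$. In the $s$-th term split $\Omega$ at the height $h_s=2^{s/(40(4n+7))}=\delta^{-1/40}$. The total variations of the large parts have $L^1$ norms adding up to at most
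$$C\mathfrak m\sum_s\int_{|\Omega|>h_s}|\Omega|\lesssim\mathfrak m .$$
By Lemma \ref{bad}, the $s$-th bounded part has variation $O(\delta^{1/40})$ outside a set of measure $O(\delta^{1/10}\mathfrak m)$. Both bounds are summable in $s$.\qed

\section{Some more lemmas for Theorem \ref{main}}

Let $O_jg(x)=\sup_{|h|\le2^{j+2}}|\E_jg(x-h)-\E_jg(x)|$.

\begin{lemma}\label{dyad}
For $g\in L^2$,
\begin{gather}
\|g-\E_jg\|_2^2\lesssim2^{-jn}\int_{|z|\le\sqrt n2^j}\|\Delta_zg\|_2^2\,dz\lesssim\int|2^j\xi|^{1/2}|\widehat g|^2,\label{d1}\\
\|\E_jg\|_2^2\lesssim\int|2^j\xi|^{-1/2}|\widehat g|^2,\qquad\sum_j\|O_jg\|_2^2\lesssim\|g\|_2^2 .\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
Jensen's inequality and Plancherel's theorem give \eqref{d1}. The step function $v=\E_jg$ satisfies $\|\Delta_zv\|_2^2\lesssim\min(1,2^{-j}|z|)\|v\|_2^2$. Integrating against $2^{j/2}|z|^{-n-1/2}dz$ gives $\int|2^j\xi|^{1/2}|\widehat v|^2\lesssim\|v\|_2^2$. The first part of \eqref{d2} then follows from $\|v\|_2^2=\langle g,v\rangle$.

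Finally, $O_jg\le\sum_{l\ge1}O_j\D_{j+l}g$. The $l$-th term is supported within $2^{j+2}$ of the boundaries of the cubes of $\mathcal D_{j+l-1}$, so its $L^2$ norm is $O(2^{-l/2}\|\D_{j+l}g\|_2)$. Take $\ell^2$ norms in $j$ and sum in $l$.
\end{proof}

\begin{lemma}\label{para}
Let $\psi\in L^1$ satisfy $|\widehat\psi(\xi)|\lesssim\min(|\xi|,|\xi|^{-1/2})$, and put $\psi_j=2^{-jn}\psi(2^{-j}\cdot)$. Let $c_j=\E_jc_j$, $j\in\mathbb Z$, satisfy $\|\sup_j|c_j|\|_2^2+\sum_j\|c_j-c_{j+1}\|_2^2\lesssim1$. Then
$$\Big\|V\Big(\Big\{\sum_{j\ge k}c_j\,(\psi_j*g)\Big\}_k\Big)\Big\|_1\lesssim\|g\|_2 .$$
\end{lemma}

\begin{proof}
Put $d_{j,l}=\D_{j+l}(\psi_j*g)$ and $G_l=(\sum_j|d_{j,l}|^2)^{1/2}$. By \eqref{d1} for $l\le0$ and \eqref{d2} for $l>0$, $\|G_l\|_2\lesssim2^{-|l|/4}\|g\|_2$. With $l^+=\max(l,0)$, write
$$c_jd_{j,l}=c_{j+l^+}d_{j,l}+(c_j-c_{j+l^+})d_{j,l}.$$
For fixed $l$ the first terms are martingale differences with square function at most $G_l\sup_j|c_j|$. By Theorem \ref{mart} with $p=1$, they contribute $O(\|G_l\|_2)$. The $L^1$ norms of the second terms add up to $O(l^+\|G_l\|_2)$. Sum in $l$.
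\end{proof}

The next lemma is a variant of Dorronsoro's estimate \cite{Dor}. Write $a=\nabla b$ and
\begin{gather*}
e_j(x,h)=\frac{b(x)-b(x-h)}{|h|}-\E_ja(x)\cdot h',\\
\gamma_j(x)^2=2^{-jn}\int_{2^j<|h|\le2^{j+2}}|e_j(x,h)|^2\,dh .
\end{gather*}
To \emph{localize} $b$ to a cube $Q$ means to subtract its value at the centre and multiply by a standard cutoff equal to $1$ on $9Q$. After this, $\|a\|_\infty\lesssim1$ and $\|a\|_2^2\lesssim|Q|$.

\begin{lemma}\label{carl}
If $b$ has compact support, then $\sum_j\|\gamma_j\|_2^2\lesssim\|a\|_2^2$. In general, $\sum_j\|\gamma_j\E_jf\|_2^2\lesssim\|f\|_2^2$.
\end{lemma}

\begin{proof}
Let $\phi$ be a Schwartz function with integral $1$. We have
$$\E_ja-\phi_j*a=\E_j(a-\phi_j*a)-(I-\E_j)(\phi_j*a),$$
so Lemma \ref{dyad} gives $\sum_j\|\E_ja-\phi_j*a\|_2^2\lesssim\|a\|_2^2$. After $\E_ja$ is replaced by $\phi_j*a$, the function $e_j(\cdot,h)$ is obtained from $h'\cdot a$ by the multiplier $\int_0^1e^{-ith\cdot\xi}dt-\widehat\phi(2^j\xi)$. Its mean square in $h$ is $O(\min(|2^j\xi|,|2^j\xi|^{-1/2}))$. This proves the first claim.

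Localizing $b$ to $Q\in\mathcal D_k$ does not change $\gamma_j$ on $Q$ for $j\le k$. Hence $\sum_{j\le k}\int_Q\gamma_j^2\lesssim|Q|$, and Carleson embedding gives the second claim.
\end{proof}

\begin{lemma}\label{high}
Let $\|\Omega\|_\infty\le1$ and $H_j^\ve=(I-\E_j)T_j^\ve(I-\E_j)$. Then
\begin{gather}
\|\D_{j-u}T_j^\ve\|_{2\to2}+\|T_j^\ve\D_{j-u}\|_{2\to2}\lesssim2^{-u/2}\qquad(u\ge0),\label{h1}\\
\sum_j\|W_j(f-\E_jf)\|_2^2\lesssim\|f\|_2^2,\label{h2}\\
\Big\|V\Big(\Big\{\sum_jH_j^\ve f\Big\}_\ve\Big)\Big\|_p\lesssim\|f\|_p\qquad(2\le p<\infty).\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
The transpose of $T_j^\ve$ has the same form, so in \eqref{h1} we treat only the first term. By scaling and bounded overlap we may take $j=0$, $f$ supported in a cube of $\mathcal D_0$, and $b$ localized to that cube. Then
$$T_0^\ve f=\sum_{i=0}^m\binom mi b^i\,\big(\nu*((-b)^{m-i}f)\big),\qquad\nu(h)=\sigma_0(h)|h|^{-m}\chi_{\{\rho(h)>\ve\}}.$$
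Integration by parts along rays gives
\begin{equation}\label{decay}
|\widehat\nu(\xi)|\lesssim\int_{\Sp}\min(1,|\xi\cdot\theta|^{-1})\,d\theta\lesssim(1+|\xi|)^{-1/2}.
\end{equation}
Hence $\|\Delta_zT_0^\ve f\|_2\lesssim|z|^{1/2}\|f\|_2$, and \eqref{h1} follows from \eqref{d1}.

Since $\|\sigma_{j,i}\|_1\lesssim1/N$, \eqref{sub} and \eqref{h1} with $N\simeq2^{v/3}$ give
\begin{equation}\label{h4}
\|W_j\D_{j-v}f\|_2\lesssim(N2^{-v/2}+N^{-1/2})\|\D_{j-v}f\|_2\lesssim2^{-v/6}\|\D_{j-v}f\|_2 .
\end{equation}
As $I-\E_j=\sum_{v\ge0}\D_{j-v}$, this proves \eqref{h2}.

By Lemma \ref{basic}(ii) and Theorem \ref{mart}, the left side of \eqref{h3} is at most a constant times
$$\sum_{u,v\ge0}\Big\|\Big(\sum_j|\D_{j-u}T_j\D_{j-v}f|^2\Big)^{\frac12}\Big\|_p+\sum_{v\ge0}\Big\|\Big(\sum_j|(I+\E_j)W_j\D_{j-v}f|^2\Big)^{\frac12}\Big\|_p .$$
For $p=2$ the terms are $O(2^{-(u+v)/4}\|f\|_2)$ and $O(2^{-v/6}\|f\|_2)$ respectively, by \eqref{h1} and \eqref{h4}. For every $1<p<\infty$ they are $O(\|f\|_p)$, because each entry is pointwise $O(M\D_{j-v}f)$. Interpolation makes both series converge.
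\end{proof}

\section{Proof of Theorem \ref{main} (I)}

We first treat bounded kernels, with constants independent of $\rho$.

\begin{proposition}\label{bounded}
Let $n\ge1$, let $\rho$ be admissible, and let $\Omega$ satisfy \eqref{can}. If $\|\Omega\|_\infty\le1$ and $\|\nabla b\|_\infty\le1$, then $\|V(\mathscr C^\rho f)\|_p\lesssim\|f\|_p$ for $1<p<\infty$.
\end{proposition}

We deduce this from a local estimate, proved at the end of the section.

\begin{lemma}\label{local}
Under the same hypotheses, for $Q\in\mathcal D_J$,
$$\int_QV\Big(\Big\{\sum_{j\le J}T_j^\ve f\Big\}_\ve\Big)\lesssim|Q|^{1/2}\|f\|_{L^2(9Q)}.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{bounded}]
Let $p>2$. By \eqref{h3} it is enough to bound $F=V(\{\sum_jS_j^\ve f\}_\ve)$, where
$$S_j^\ve=T_j^\ve-H_j^\ve=T_j^\ve\E_j+\E_jT_j^\ve(I-\E_j).$$
Fix $Q\in\mathcal D_J$. By Lemma \ref{local}, and \eqref{h3} in $L^2$ applied to $f\chi_{9Q}$, the variation of $\sum_{j\le J}S_j^\ve f$ has mean $O(\inf_Q(M|f|^2)^{1/2})$ over $Q$.

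Let $j>J$ and $x,\tilde x\in Q$. The second term of $S_j^\ve f$ is constant on $Q$. Among the $h$ with $|h|\le2^{j+2}$, the points $x-h$ and $\tilde x-h$ lie in the same cube of $\mathcal D_j$ except on a set of measure $O(2^{J-j}2^{jn})$. Together with the Lipschitz bound for $A$, this gives
\begin{align*}
&V_1(\{S_j^\ve f(x)-S_j^\ve f(\tilde x)\}_\ve)\\
&\quad\le\int|\sigma_j(h)|\,\big|A(x,x-h)\E_jf(x-h)-A(\tilde x,\tilde x-h)\E_jf(\tilde x-h)\big|\,dh\\
&\quad\lesssim2^{J-j}\inf_QMf .
\end{align*}
Since $V$ is a seminorm, the dyadic sharp function of $F$ is $O((M|f|^2)^{1/2})$. Also $F\in L^p$, as there are finitely many scales. Hence $\|F\|_p\lesssim\|f\|_p$.

Theorem \ref{weak} now gives weak type $(1,1)$, and the Marcinkiewicz theorem covers $1<p\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
We may assume that $J=0$, that $f$ is supported in $9Q$ with $\|f\|_2=1$, and that $b$ is localized to $Q$. So $\|a\|_2+\|a\|_\infty\lesssim1$. Put $\Gamma_j(x,h)=A(x,x-h)-(\E_ja(x)\cdot h')^m$. Since $e_j$ is bounded,
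\begin{equation}\label{taylor}
\Gamma_j=m(\E_ja\cdot h')^{m-1}e_j+O(|e_j|^2)=O(|e_j|).
\end{equation}
On every ray, the integral of $dr/r$ over $s<\rho(r\theta)\le t$ equals $\log(t/s)$. So \eqref{can} gives
\begin{equation}\label{shell}
\int_{\rho(h)>\ve}\sigma_j(h)(h')^\alpha\,dh=0,\qquad|\alpha|=m .
\end{equation}

\emph{Short variation.} By \eqref{shell}, $T_j^\ve\E_jf(x)$ is the integral over $\rho(h)>\ve$ of
$$\sigma_j(h)\big[\Gamma_j(x,h)\E_jf(x)+A(x,x-h)(\E_jf(x-h)-\E_jf(x))\big].$$
Thus $W_j\E_jf\lesssim\gamma_j|\E_jf|+O_jf$. Lemma \ref{carl}, \eqref{d2} and \eqref{h2} give $\sum_j\|W_jf\|_2^2\lesssim1$.

\emph{Long variation.} Call a sequence $(F_j)$ \emph{good} if $\int_QV(\{\sum_{j\ge k}F_j\}_k)\lesssim1$. This holds in particular if $\sum_j\|F_j\|_1\lesssim1$. Let
$$R_jf(x)=\int\sigma_j(h)\Gamma_j(x,h)f(x-h)\,dh,\qquad\widetilde T_j=T_j-R_j .$$
We show that each of the four terms in
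$$T_jf=\widetilde T_jf+R_j\E_jf+(I-\E_j)R_j(I-\E_j)f+\E_jR_j(I-\E_j)f$$
is good.

{\bf First term.} Let $\sigma^\alpha(h)=\sigma_0(h)(h')^\alpha$ for $|\alpha|=m$. By \eqref{shell} and the computation \eqref{decay}, $|\widehat{\sigma^\alpha}(\xi)|\lesssim\min(|\xi|,|\xi|^{-1/2})$. We have
\begin{equation}\label{frozen}
\widetilde T_jf=\sum_{|\alpha|=m}\frac{m!}{\alpha!}(\E_ja)^\alpha\,(\sigma_j^\alpha*f).
\end{equation}
Lemma \ref{para} applies with $c_j=(\E_ja)^\alpha$, since $|c_j|\lesssim Ma$ and $|c_j-c_{j+1}|\lesssim|\D_{j+1}a|$.

{\bf Second term.} By \eqref{taylor} and \eqref{shell}, for almost every $x$,
\begin{align*}
R_j\E_jf(x)={}&m\,\E_jf(x)\int\sigma_j(h)(\E_ja(x)\cdot h')^{m-1}\int_0^1h'\cdot a(x-th)\,dt\,dh\\
&+O\big(\gamma_j^2|\E_jf|+\gamma_jO_jf\big).
\end{align*}
The $L^1$ norms of the errors have bounded sum, by the Cauchy--Schwarz inequality, Lemma \ref{carl} and \eqref{d2}. The main term is a linear combination of terms $c_j\,(\psi_j^\alpha*\partial_ib)$, where
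$$c_j=(\E_ja)^\beta\E_jf,\quad|\beta|=m-1,\qquad\widehat{\psi^\alpha}(\xi)=\int_0^1\widehat{\sigma^\alpha}(t\xi)\,dt .$$
The kernel $\psi^\alpha$ obeys the same Fourier bound as $\sigma^\alpha$. Moreover $|c_j|\lesssim Mf$ and
$$|c_j-c_{j+1}|\lesssim|\D_{j+1}f|+|\D_{j+1}a|\,|\E_{j+1}f| .$$
Since $a$ is bounded, Carleson embedding gives $\sum_j\|c_j-c_{j+1}\|_2^2\lesssim1$. So Lemma \ref{para} applies again.

{\bf Third term.} For $u\ge0$, $\D_{j-u}$ commutes with multiplication by $(\E_ja)^\alpha$. Hence \eqref{frozen}, \eqref{d1} and the decay of $\widehat{\sigma^\alpha}$ show that $\widetilde T_j$ also satisfies \eqref{h1}. Therefore $\|\D_{j-u}R_j\D_{j-v}\|_{2\to2}\lesssim2^{-(u+v)/4}$. Apply Theorem \ref{mart} with $p=2$ and sum over $u,v\ge0$.

{\bf Fourth term.} Fix $v\ge0$. For suitable $g_j=\E_jg_j$ with $|g_j|\le1$,
$$\sum_j\|\E_jR_j\D_{j-v}f\|_1=\sum_j\int G_j\,\D_{j-v}f\le\Big(\sum_j\|\D_{j-v}G_j\|_2^2\Big)^{1/2},$$
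where $G_j(y)=\int\sigma_j(h)g_j(y+h)\Gamma_j(y+h,h)\,dh$. Let $|z|\le\sqrt n2^{j-v}$. If $y+h$ and $y+z+h$ lie in the same cube of $\mathcal D_j$, then replacing $y$ by $y+z$ changes $g_j\Gamma_j$ by $O(2^{-j}|\Delta_z\Delta_hb(y)|)$. The other $h$ with $|h|\le2^{j+2}$ form a set of measure $O(2^{jn-v})$, on which we use \eqref{taylor} and the Cauchy--Schwarz inequality. This gives
\begin{align*}
\|\Delta_zG_j\|_2^2&\lesssim2^{-v}\|\gamma_j\|_2^2+2^{-2j}\sup_{|h|\le2^{j+2}}\|\Delta_z\Delta_hb\|_2^2\\
&\lesssim2^{-v}\|\gamma_j\|_2^2+2^{-v}\int\min(|2^j\xi|,|2^j\xi|^{-1})|\widehat a(\xi)|^2\,d\xi ,
\end{align*}
where we used $|e^{iz\cdot\xi}-1|^2\lesssim2^{j-v}|\xi|$. By \eqref{d1} and Lemma \ref{carl}, $\sum_j\|\D_{j-v}G_j\|_2^2\lesssim2^{-v}$. Summing the square roots over $v$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main} (II)}

Assume $\|\nabla b\|_\infty=1$. By parity $\Omega^-$ satisfies \eqref{can}, and hence so does $\Omega^+$.

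\medskip\noindent{\bf The part $\Omega^-$.} Its commutator equals
$$\frac12\int_{\Sp}\Omega^-(\theta)\int_{|r|>\ve}\frac{(b(x)-b(x-r\theta))^m}{r^{m+1}}f(x-r\theta)\,dr\,d\theta .$$
On each line parallel to $\theta$, the inner integral is the one-dimensional commutator whose angular function takes the values $(\pm1)^{m+1}$ at $\pm1$. This function satisfies \eqref{can}. Proposition \ref{bounded} with $n=1$ and Minkowski's inequality give the bound $C\|\Omega^-\|_1\|f\|_p$.

\medskip\noindent{\bf The part $\Omega^+$.} We use the atomic description of $H^1(\Sp)$ \cite{CW}. Namely, $\Omega^+=c_0+\sum c_i\omega_i$ with $\sum|c_i|\lesssim\|\Omega^+\|_{H^1}$, where each atom $\omega_i$ has mean zero, is supported in a cap of some radius $\delta$, and is bounded by $\delta^{1-n}$. We rescale atoms anisotropically, as is usual for convolution kernels (cf.\ \cite{FP}), but their moments must first be corrected.

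Write $h=(\bar h,h_n)$. For $g$ supported in the unit ball of $\R^{n-1}$, put
$$\Omega_g(\theta)=\theta_n^{-n-m}g(\bar\theta/\theta_n)\chi_{\{\theta_n>0\}} .$$
In the coordinate $u=\bar\theta/\theta_n$ we have $d\theta=\theta_n^n\,du$. So $\Omega_g$ satisfies \eqref{can} exactly when $\int g(u)u^\beta du=0$ for all $|\beta|\le m$. If in addition $|g|\le r^{1-n}\chi_{\{|u|\le r\}}$ for some $r\le1$, we call any rotation of $\Omega_g$ a \emph{block}.

\emph{Blocks satisfy a uniform estimate.} The kernel $\Omega_g(h')|h|^{-n-m}$ equals $h_n^{-n-m}g(\bar h/h_n)$ for $h_n>0$. The substitution $Lh=(r\bar h,h_n)$ replaces $g$ by $g_1=r^{n-1}g(r\,\cdot)$, the symbol by $b\circ L$, and the truncation by $|Lh|>\ve$. Now $\Omega_{g_1}$ is bounded by a constant and satisfies \eqref{can}, and $\|\nabla(b\circ L)\|_\infty\le1$. The new kernel is supported in $|\bar h|\le h_n$, where $|Lh|$ coincides with the admissible norm $\max(|Lh|,|h|/2)$. So Proposition \ref{bounded} applies, and the Jacobians cancel in the $L^p$ inequality.

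\emph{Atoms decompose into blocks.} An atom with $\delta\ge1/10$ is bounded by a constant. Otherwise rotate its centre to the north pole and write it as $\Omega_g$, with $|g|\le\delta^{1-n}\chi_{\{|u|\le2\delta\}}$. The moments $M_\beta=\int gu^\beta du$ are $O(\delta^{|\beta|})$. Since the atom has mean zero, also $M_0=\int\Omega_g(\theta)(\theta_n^m-1)\,d\theta=O(\delta)$.

Fix bounded functions $\phi_\beta$, $|\beta|\le m$, supported in the unit ball and biorthogonal to the monomials of degree at most $m$. Let $r_k=2^{k+1}\delta$ for $0\le k\le K$, where $1/2<r_K\le1$, and put
$$p_k(u)=\sum_{|\beta|\le m}M_\beta\,r_k^{1-n-|\beta|}\phi_\beta(u/r_k).$$
Then $p_k$ has the same moments as $g$ up to order $m$, and $|p_k|\lesssim2^{-k}r_k^{1-n}\chi_{\{|u|\le r_k\}}$. The identity
$$g=(g-p_0)+\sum_{k<K}(p_k-p_{k+1})+p_K$$
expresses the atom as a combination of blocks, with coefficients of total size $O(1)$, plus a function bounded by a constant.

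It follows that $\Omega^+=\Omega_0+\sum_{i\ge1}c_i'\Omega_i$ in $L^1$, where the $\Omega_i$, $i\ge1$, are blocks and $\|\Omega_0\|_\infty+\sum|c_i'|\lesssim\|\Omega^+\|_{H^1}$. The function $\Omega_0$ satisfies \eqref{can} because all the other terms do, so Proposition \ref{bounded} applies to it. On a finite range of scales, even the total variation has $L^p$ norm at most a multiple of $\|\Omega\|_1\|f\|_p$. We may therefore sum the estimates, and (i) follows.

Since $L\log^+L(\Sp)$ embeds continuously in $H^1(\Sp)$, part (ii) follows from (i) with $p=4$ and Theorem \ref{weak}.\qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{sharp}}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\|\mathfrak a\|_\Lambda\le1$ and $x_k=2^{k/2}a^*_{2^k}$. Then $\sum\Psi(x_k)\le1$, so for $2<q\le\infty$,
$$\|\mathfrak a\|_{\ell^q}\lesssim\|\mathfrak a\|_{\ell^{2,q}}\simeq\|(x_k)\|_{\ell^q}\lesssim1 .$$
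The case $q=\infty$ controls the jumps. It also controls the maximal function, since $\mathcal C_\ve f\to0$ as $\ve\to\infty$. Finally, treating $x_k\ge1/(k+1)$ and $x_k<1/(k+1)$ separately,
$$\sum_i\frac{|a_i|^2}{\log\log(e^e+1/|a_i|)}\lesssim\sum_k\frac{x_k^2}{\log(e+k)}\lesssim\sum_k\Big(\Psi(x_k)+\frac1{(k+1)^2}\Big)\lesssim1 .$$
This gives the statement for Taylor's function.
\end{proof}

For Theorem \ref{sharp} we need a converse to Lemma \ref{bdd}. Let $B$ be a standard Brownian motion on $[0,1]$.

\begin{lemma}\label{brown}
There is $c_0>0$ with the following property. If $\mathfrak a$ is a finite positive sequence with $\|\mathfrak a\|_\Lambda=1$, then with probability at least $1/2$ there are non-overlapping dyadic intervals $J_i$ with $|B(J_i)|>c_0a_i$ for all $i$. Their lengths are bounded below in terms of $\mathfrak a$.
\end{lemma}

\begin{proof}
Let $c>0$ be a small absolute constant, and put $x_k=c2^ka^*_{4^k}$ for those $k\ge0$ where this is nonzero. By convexity $\sum\Psi(x_k)\le c$. Let $\mu_k'$ be the least integer power of $2$ not below $\Psi(x_k)$, and let $\mu_k=\max_{i\ge k}2^{k-i}\mu_i'$. Then $\sum\mu_k\le4c$, and the numbers $\ell_k=4^{-k}\mu_k$ are strictly decreasing powers of $2$.

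The Haar coefficients $\xi_I$ of $dB$ are independent standard Gaussians. For $k=0,1,\dots$ we try to select $3\cdot4^k$ dyadic intervals of length $\ell_k$, disjoint from the earlier ones, with $|\xi_I|>\sqrt{\log(1/\mu_k)}$. The earlier intervals have total length at most $12c\le1/2$, so there are at least $1/(2\ell_k)$ candidates. Each qualifies with probability at least $\mu_k^{2/3}$, independently of the others and of the earlier steps. The expected number that qualify is at least $4^k\mu_k^{-1/3}/2\ge6\cdot4^k$. By Chernoff's bound, step $k$ fails with probability at most $\exp(-\mu_k^{-1/3}/16)\le\mu_k$.

So all steps succeed with probability at least $1/2$. By \eqref{inv}, each interval selected at step $k$ has a half on which the increment of $B$ exceeds in modulus
$$\tfrac12\sqrt{\ell_k\log(1/\mu_k)}\gtrsim2^{-k}x_k=c\,a^*_{4^k}.$$
Assign these halves to the terms $a_i^*$ with $4^k\le i<4^{k+1}$.
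\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For a finite positive sequence $\mathfrak a$, let $E(f,\mathfrak a)$ be the set of $x$ for which there are non-overlapping intervals $[s_i,t_i]$ with $|\mathcal C_{s_i}f(x)-\mathcal C_{t_i}f(x)|>a_i$ for all $i$. Consider a bound
\begin{equation}\label{test}
|E(f,\mathfrak a)|^{1/p}\le K\|f\|_p
\end{equation}
for all bounded $f$ of compact support. Choose $x_0$ at which $b$ is differentiable with $v=\nabla b(x_0)\ne0$. By scaling, \eqref{test} passes from $b$ to $(b(x_0+r\,\cdot)-b(x_0))/r$. Letting $r\to0$ and using Fatou's lemma, it passes to the symbol $v\cdot x$. Each inequality in the theorem will be used only through \eqref{test}. So we may assume that $\mathcal C_\ve$ is the truncated convolution with $\kappa(h)=\Omega(h)(v\cdot h')^m|h|^{-n}$. Put
$$\widehat\kappa_{\ve,R}(\xi)=\int_{\ve<|h|\le R}\kappa(h)e^{-ih\cdot\xi}\,dh .$$

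(i) The hypothesis gives \eqref{test} with $K=C_0/\|\mathfrak a\|_X$. Let $\|\mathfrak a\|_\Lambda=1$. The angular part of $\kappa$ is integrable, nonzero and of mean zero. Hence, as $\ve\to0$ and $R\to\infty$, $\widehat\kappa_{\ve,R}$ converges almost everywhere to the Fourier transform of $\mathrm{p.v.}\,\kappa$ \cite[Section 5.2]{Gra}. Fix $\xi$ at which the limit $z$ exists and is nonzero. For a power of two $L$ and a large $\tau$, set
$$f(x)=\frac2{c_0z\sqrt L}\sum_{l=1}^Le^{i\tau^{2l}\xi\cdot x}\chi_{\{|x|\le2\}},\qquad\ve_l=\tau^{-2l-1}.$$
By homogeneity, $\widehat\kappa_{\ve_l,\ve_{l-1}}(\tau^{2l'}\xi)$ tends as $\tau\to\infty$ to $z$ if $l'=l$, and to $0$ otherwise. So, uniformly for $|x|\le1$,
$$\mathcal C_{\ve_l}f(x)-\mathcal C_{\ve_{l-1}}f(x)=\frac2{c_0\sqrt L}e^{i\tau^{2l}\xi\cdot x}+o(1).$$
By the Riemann--Lebesgue lemma, on any ball these $L$ exponentials converge jointly in distribution to independent uniform variables on the circle. Khintchine's inequality then gives $\limsup_\tau\|f\|_p\lesssim1/|z|$.

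Let $\tau\to\infty$ and then $L\to\infty$. By the central limit theorem, at any finite set of dyadic times $t$ the variables $\mathrm{Re}(\mathcal C_{\ve_{tL}}f-\mathcal C_{\ve_0}f)$ on the unit ball converge jointly in distribution to $\sqrt2B(t)/c_0$. The event in Lemma \ref{brown} is an open condition on finitely many values of $B$. So for suitable $L$ and $\tau$, the set $E(f,\mathfrak a)$ contains a quarter of the unit ball. Now \eqref{test} gives $\|\mathfrak a\|_X\lesssim C_0/|z|$.

(ii) We adapt the idea of Weiss and Zygmund \cite{WZ}. The jump inequality would give \eqref{test} for the one-term sequence $(\lambda)$, with $K=C/\lambda$. Testing on $e^{i\xi\cdot x}\chi_{\{|x|\le2R\}}$ then shows that $\widehat\kappa_{1,R}(\xi)$ is bounded in $R$.

Fix a unit vector $\xi\perp v$. Choose a rapidly increasing sequence $t_i$ with $\Phi(t_i)\le2^{-i}t_i\log t_i$, and put $r_i=1/(t_i\log t_i)$. The sets
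$$F_i=\{\theta\in\Sp:\ v\cdot\theta>|v|/2,\ r_i<|\theta\cdot\xi|\le2r_i\}$$
are disjoint and have measure $\simeq r_i$. Thus $G=\sum t_i\chi_{F_i}$ satisfies
$$\int\Phi(G)<\infty,\qquad\int G(\theta)\log\frac1{|\theta\cdot\xi|}\,d\theta=\infty .$$
Let $P$ be the homogeneous polynomial of degree $m$ for which $\Omega=(G-P)/2$ satisfies \eqref{can}. By convexity $\int\Phi(|\Omega|)<\infty$. But as $R\to\infty$,
$$\mathrm{Re}\,\widehat\kappa_{1,R}(\xi)=\int_{\Sp}\Omega(\theta)(v\cdot\theta)^m\log\min(R,|\theta\cdot\xi|^{-1})\,d\theta+O(1)\longrightarrow\infty .$$
So the jump inequality fails for this $\Omega$.
\end{proof}

\end{document}
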